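\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\SP}{P_n^{(\al,\al)}(x)}
\newcommand{\SGP}{P_n^{\al,\al,M,M}(x)}
\newcommand{\set}[1]{\left\{#1\right\}_{n=0}^{\infty}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large A SHORT PROOF OF THE DIFFERENTIAL EQUATIONS\\[2mm]
FOR SYMMETRIC GENERALIZED\\[2mm]
ULTRASPHERICAL POLYNOMIALS}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{4mm}

\begin{abstract}
We give a short proof of R.~Koekoek's differential equation for the polynomials
$\set{\SGP}$, which belong to the weight function
$$\frac{\Gamma(2\al+2)}{2^{2\al+1}\Gamma(\al+1)^2}(1-x^2)^{\al}
+M\delta(x+1)+M\delta(x-1)$$
on $[-1,1]$. The proof covers all $\al>-1$ and $M\ge 0$ and includes the
explicit coefficients.

For a fixed degree the equation is a polynomial identity in $\al$, so only
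integer values of $\al$ have to be treated. For these it follows from the
classical second order equation by Leibniz' rule. No hypergeometric summation
or inversion formula is needed.

We also recover the description of all equations of this type, and the fact
that for $M>0$ one of them has finite order precisely when $\al$ is a
nonnegative integer.
\end{abstract}

\vspace{4mm}

{\bf AMS Subject Classification:} Primary 33C45, Secondary 33C47, 34A35

\section{Introduction}

The study of orthogonal polynomials which satisfy a differential equation of
order higher than two goes back to H.L.~Krall \cite{Krall}. One of his fourth
order examples belongs to the Legendre weight with equal masses added at $-1$
and $1$. T.H.~Koornwinder \cite{Koorn} later determined the orthogonal
polynomials for every Jacobi weight with masses at the endpoints. For the
symmetric weight function in the abstract, with $\al>-1$ and $M\ge0$, they are
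\begin{equation}\label{def}
\SGP=C_0\SP-C_1x\frac{d}{dx}\SP ,
\end{equation}
where, in the notation of \cite{Koek},
\begin{equation}\label{C}
\begin{aligned}
C_0&=1+\frac{2Mn}{\al+1}\binom{n+2\al+1}{n}+4M^2\binom{n+2\al+1}{n-1}^2,\\
C_1&=\frac{2M}{2\al+1}\binom{n+2\al}{n}
+\frac{2M^2}{\al+1}\binom{n+2\al}{n-1}\binom{n+2\al+1}{n}.
\end{aligned}
\end{equation}
At $\al=-\frac12$ the right-hand side of (\ref{def}) is read as a limit. We take
(\ref{def}) and (\ref{C}) as the definition and never use the orthogonality.

In \cite{Koek} R.~Koekoek found an explicit differential equation for these
polynomials, valid for every $\al>-1$ and in general of infinite order. This is
the main theorem of that paper and theorem~\ref{T2} below. His proof evaluates
three multiple sums with the formulas of Vandermonde and Saalsch\"utz and a
contiguous relation for ${}_3F_2$. A second proof for all $\al>-1$ is due to
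J.~Koekoek and R.~Koekoek \cite{KK1}. It rests on an inversion formula for
Jacobi polynomials and on a well-poised summation. In \cite{KK3} they extended
that method to Koornwinder's full family.

More is known when the order is finite. H.~Bavinck \cite{Bav} factorized the
operators of \cite{KK3} into second order ones. For $\al=0,1,2,\ldots$
C.~Markett \cite{Mar1} showed that the higher order part of Koekoek's equation is
a constant multiple of
\begin{equation}\label{Mar}
(x^2-1)\frac{d^{2\al+4}}{dx^{2\al+4}}\left[(x^2-1)^{\al+1}y(x)\right].
\end{equation}
In \cite{Mar2} and \cite{Mar3} he gave similar expressions for the nonsymmetric
operators of finite order and proved their symmetry by integration by parts. For
one mass point he also verified the equation directly, by means of
differentiation formulas and contiguous relations for Jacobi polynomials
\cite[section 5]{Mar2}. Recently K.~Castillo and B.~Shapiro \cite{CS} have given
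a classification of all orthogonal polynomials satisfying an equation of finite
order.

In this paper we prove Koekoek's theorem for all $\al>-1$ by a short
calculation, based on two observations. The first is that the equations of
finite order imply those of infinite order, since everything depends
polynomially on $\al$. The second concerns $P=\SP$. Each of the two operators in
the equation annihilates one element of the plane spanned by $P$ and $xP'$, and
each sends $xP'$ to a multiple of $P''$. Hence only two constants have to be
compared, and the operator (\ref{Mar}) is never evaluated on $P$ itself.

The closest earlier work is Markett's, and the expression (\ref{Mar}) is his. We
derive it again in a few lines, so that the proof is self-contained. We know
\cite{Mar1} through the account in \cite[(1.18), (1.19)]{Mar2}, and we claim no
priority for individual identities with integer $\al$. Lemma~\ref{L2} below is a
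classical formula, and (\ref{K1}) has counterparts in \cite{Bav} and
\cite[proposition 2.2]{Mar3}. That a factor linear in $M$ can be removed from
(\ref{def}) was noted in \cite{KK2}. Continuation in a parameter is a standard
device, and the induction in section~3 is adapted from \cite{Koek}.

The equations for $P_n^{\al,\pm\frac12,0,N}(x)$ in \cite[section 6]{Koek} come
from theorem~\ref{T2} by a change of variable, which we do not repeat.

\section{Some classical formulas}

We write $D=d/dx$ and $(a)_k=a(a+1)\cdots(a+k-1)$. For real $a$ we put
$\binom{a}{k}=(a-k+1)_k/k!$ if $k\ge0$ and $\binom{a}{k}=0$ if $k<0$. Throughout,
$$m=\al+1>0,\qquad u=x^2-1,\qquad P=\SP,\qquad G=P'.$$

The following facts can be found in \cite[chapter IV]{Szego}. The ultraspherical
polynomial $P$ has degree $n$, its coefficients are polynomials in $\al$, and
$P(-x)=(-1)^nP(x)$ and $P(1)\ne0$. It satisfies
\begin{equation}\label{odeP}
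LP=uG'+2mxG=\lam P,\qquad\mbox{where}\quad L=uD^2+2mxD,\quad \lam=n(n+2m-1).
\end{equation}
One differentiation gives
\begin{equation}\label{odeG}
uG''+2(m+1)xG'=\nu G,\qquad\mbox{where}\quad\nu=\lam-2m=(n-1)(n+2m).
\end{equation}

Next we simplify (\ref{def}). For $n=0$ it is the constant $1$. For $n\ge1$ we
have $\lam>0$, and we put
$$B=\binom{n+2\al+1}{n-1}=\frac{(2m+1)_{n-1}}{(n-1)!}>0,\qquad \rho=1+2MB.$$
The other binomial coefficients in (\ref{C}) are
$$\binom{n+2\al+1}{n}=\frac{2m}{n}B,\qquad
\binom{n+2\al}{n-1}=\frac{2mn}{\lam}B,\qquad
\frac{1}{2\al+1}\binom{n+2\al}{n}=\frac{2m}{\lam}B,$$
so that $C_0=\rho^2$ and $C_1=4mMB\rho/\lam$. Together with (\ref{odeP}) this
gives two expressions for the rescaled polynomial $Y=(\lam/\rho)\SGP$:
\begin{equation}\label{Y}
Y=\rho\lam P-4mMB\,xG=\rho\,uG'+2m\,xG .
\end{equation}

\section{The differential equations for $\SGP$}

We consider equations of the form
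\begin{equation}\label{dv}
M\sum_{i=0}^{\infty}a_i(x)y^{(i)}(x)+(1-x^2)y''(x)-2(\al+1)xy'(x)
+n(n+2\al+1)y(x)=0.
\end{equation}
As in \cite{Koek}, the $a_i$ are continuous functions on $\mathbb{R}$ which do
not depend on $M$, and only $a_0(x)=a_0(n,x)$ may depend on $n$. For a polynomial
$y$ the sum is finite. The three theorems below are the results of
\cite[section 3]{Koek}. In each of them $\al>-1$.

\begin{theorem}\label{T1}
Let
$$b_0=\frac{1-(-1)^n}{2},\qquad b_i(x)=\frac{2^{i-1}}{i!}(-x)^i,\quad i\ge1.$$
Then $y(x)=\SGP$ satisfies $\sum_{i=0}^{\infty}b_i(x)y^{(i)}(x)=0$ for all
$n\ge0$ and $M\ge0$.
\end{theorem}

\begin{theorem}\label{T2}
Let
$$c_0=4(2\al+3)\binom{n+2\al+2}{n-2},\qquad
c_i(x)=(2\al+3)(1-x^2)c_i^*(x),\quad i\ge1,$$
where $c_1^*(x)=0$ and
\begin{equation}\label{c}
c_i^*(x)=\frac{2^i}{i!}\sum_{k=0}^{i-2}\binom{\al+1}{i-k-2}\binom{i-2\al-5}{k}
\left(\frac{1-x}{2}\right)^k,\quad i\ge2.
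\end{equation}
Then $y(x)=\SGP$ satisfies (\ref{dv}) with $a_i=c_i$ for all $n\ge0$ and $M\ge0$.
\end{theorem}

\begin{theorem}\label{T3}
The polynomials $\SGP$ satisfy (\ref{dv}) for all $n\ge0$ and $M\ge0$ if and only
if there is a continuous function $h$, independent of $n$, such that
$$a_i(x)=c_i(x)+h(x)b_i(x),\quad i\ge0.$$
For $M>0$ this equation has finite order if and only if $\al$ is a nonnegative
integer and $h=0$. The order is then $2\al+4$.
\end{theorem}

Theorems \ref{T1} and \ref{T2} are proved in sections 4 and 5, which make no use
of theorem~\ref{T3}. Here we deduce theorem~\ref{T3} from those sections.

By linearity, $a_i=c_i+hb_i$ gives a valid equation. Conversely, suppose that
(\ref{dv}) holds, and put $h(x)=a_0(1,x)$ and $d_i=a_i-c_i-hb_i$. Then
$d_0(1,x)=0$ and
$$\sum_{i=0}^{\infty}d_i(x)D^i\SGP=0,\qquad n\ge0,\quad M>0.$$
The cases $n=0$ and $n=1$ give $d_0(0,x)=0$ and $d_1=0$. Let $n\ge2$ and assume
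that $d_1=\cdots=d_{n-1}=0$. Then
$$d_0(n,x)f(x)+d_n(x)f^{(n)}(x)=0$$
holds for $f=Y$. By (\ref{odeP}) and (\ref{Y}) we have $Y=\lam P+2MB\,uG'$.
Taking two values of $M$, we see that the relation holds for $f=P$ and for
$f=uG'$. Both polynomials have degree $n$, and only the second vanishes at $x=1$.
So some combination $q$ of them is nonzero and of degree less than $n$. Now $f=q$
gives $d_0(n,x)q(x)=0$, whence $d_0(n,x)=0$ by continuity, and then $f=P$ gives
$d_n=0$. By induction all $d_i$ vanish.

For the order we use lemma~\ref{L1} of section~5. If $\al$ is a nonnegative
integer, it shows that $c_{2\al+4}$ is a nonzero multiple of $u^{\al+2}$ and that
$a_i=hb_i$ for $i>2\al+4$. So the order is $2\al+4$ if $h=0$. Otherwise
$h(x_0)\ne0$ for some $x_0\ne0$, and the order is infinite. The same lemma gives,
for $j\ge0$ and all integers $m>j$,
$$c_{2j+2}^*(0)=\frac{4(-1)^j}{(2j+2)!}\binom{m}{j}.$$
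Both sides are polynomials in $\al$, so this holds for all $\al>-1$. Since
$b_i(0)=0$ for $i\ge1$, a noninteger $\al$ gives $a_{2j+2}(0)\ne0$ for every $j$,
whatever $h$ is. This proves theorem~\ref{T3}.

\section{Proof of theorem 1}

By (\ref{def}) the polynomial $y(x)=\SGP$ has the parity of $n$. Taylor's formula
at $x$ with increment $-2x$ therefore gives
$$\sum_{i=1}^{\infty}b_i(x)y^{(i)}(x)=\frac{y(-x)-y(x)}{2}=-b_0\,y(x).$$

\section{Proof of theorem 2}

The case $n=0$ is trivial. Fix $n\ge1$, $M$ and $x$, and substitute $y=Y$ and
$a_i=c_i$ in the left-hand side of (\ref{dv}). Only the terms with $i\le n$
contribute. By (\ref{Y}) and the definition of the $c_i$, each of them is a
polynomial in $\al$. A polynomial with infinitely many zeros vanishes
identically, so {\em we may assume that $m=\al+1$ is a positive integer}.

\begin{lemma}\label{L1}
Let $m$ be a positive integer. Then $c_i^*=0$ for $i>2m+2$, and
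$$c_i^*(x)=\frac{4}{i!}\,\frac{D^{2m+2-i}u^m}{(2m+2-i)!},\qquad 1\le i\le 2m+2.$$
\end{lemma}

\noindent{\em Proof.} For $i>2m+2$ a nonzero term in (\ref{c}) would need both
$i-k-2\le m$ and $k\le i-2m-3$, which is impossible. For $i\le2m+2$ put
$r=2m+2-i$ and differentiate $u^m=\sum_j\binom{m}{j}2^j(x-1)^{2m-j}$. With
$j=i-k-2$ we get
$$\frac{D^ru^m}{r!}=\sum_{k=0}^{i-2}\binom{m}{i-k-2}2^{i-k-2}\binom{r+k}{k}(x-1)^k.$$
Since $\binom{r+k}{k}=(-1)^k\binom{-r-1}{k}$ and $-r-1=i-2\al-5$, this is
$i!\,c_i^*(x)/4$. \hfill$\Box$

\medskip

By lemma~\ref{L1} and Leibniz' rule, $\sum_{i\ge1}c_if^{(i)}=-Kf$, where
$$Kf=\frac{2}{(m+1)\,(2m)!}\,u\,D^{2m+2}[u^mf]$$
is Markett's operator (\ref{Mar}) up to a constant factor. Also
$c_0=2B\nu/(m+1)$, by the definitions of $B$ and $\nu$. Thus we have to prove
\begin{equation}\label{goal}
(L-\lam)Y+M(K-c_0)Y=0.
\end{equation}

\begin{lemma}\label{L2}
Let $m$ be a positive integer and $W=u^mG$. Then $D^{2m}W=(2m)!\,BG$.
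\end{lemma}

\noindent{\em Proof.} Multiplied by $u^m$, equation (\ref{odeG}) reads
\begin{equation}\label{sa}
D[u^{m+1}G']=\nu W.
\end{equation}
Put $H=D^{2m}W$ and apply $D^{2m+1}$ to the identity $uW'-2mxW=u^{m+1}G'$.
Leibniz' rule on the left and (\ref{sa}) on the right give
$$uH''+2(m+1)xH'=\nu H.$$
Hence $H-(2m)!\,BG$ solves (\ref{odeG}). Its degree is less than $n-1$, because
$(2m)!\,B=(n+2m-1)!/(n-1)!$. But a solution of (\ref{odeG}) of degree $k$ must
have $k(k+2m+1)=\nu$, which forces $k=n-1$. So the difference is zero.
\hfill$\Box$

\medskip

We now apply $K$ to $uG'$ and to $xG$. By (\ref{sa}) and lemma~\ref{L2},
\begin{equation}\label{K1}
K(uG')=\frac{2\nu}{(m+1)\,(2m)!}\,u\,D^{2m+1}W=c_0\,uG'.
\end{equation}
Leibniz' rule gives $D^{2m+2}[xW]=xD^{2m+2}W+2(m+1)D^{2m+1}W$. By lemma~\ref{L2}
and (\ref{odeG}), and since $u-x^2=-1$,
\begin{equation}\label{K2}
K(xG)=\frac{2B}{m+1}\bigl[x\,uG''+2(m+1)uG'\bigr]
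=\frac{2B}{m+1}\bigl[\nu\,xG-2(m+1)G'\bigr]=c_0\,xG-4BG'.
\end{equation}
For $L$ we have $(L-\lam)P=0$ and, by (\ref{odeG}) again,
\begin{equation}\label{Lx}
(L-\lam)(xG)=x\bigl[uG''+2mxG'-\nu G\bigr]+2uG'=-2x^2G'+2uG'=-2G'.
\end{equation}

Finally we apply $L-\lam$ to the first expression for $Y$ in (\ref{Y}), and
$K-c_0$ to the second. By (\ref{K1}), (\ref{K2}) and (\ref{Lx}),
$$(L-\lam)Y=8mMB\,G',\qquad (K-c_0)Y=-8mB\,G'.$$
This gives (\ref{goal}), and theorem~\ref{T2} is proved.

\medskip

\noindent{\bf Remark.} The same continuation in $\al$ extends (\ref{Mar}) to the
operators of infinite order. For every $\al>-1$, every polynomial $f$ and
$R>\max(1,|x|)$,
$$\sum_{i=1}^{\infty}c_i^*(x)f^{(i)}(x)=\frac{2}{\pi\mathrm{i}}\oint_{|t|=R}
f(t)\left(1-\frac{1}{t^2}\right)^{\al+1}\left(1-\frac{x}{t}\right)^{-2\al-5}
\frac{dt}{t^3},$$
with the principal branches of the powers. Indeed, the right-hand side is four
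times the coefficient of $t^{-1}$ in the Laurent series of the integrand, and so
it is a polynomial in $\al$. For integer $\al$ the identity follows from
lemma~\ref{L1} and Cauchy's formula for $D^{2m+2}[u^mf]$.

\end{document}
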